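# A short proof of exponential mixing for dispersing billiards with corners and infinite horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown and Nándori proved exponential decay of correlations and the central limit theorem for planar dispersing billiards with corners and infinite horizon, under two non-degeneracy assumptions on the corridors. We give a short proof that needs neither assumption. It combines a one-step estimate, valid for all corridors at once, with the fact that two nearby orbits cross at most once.

## 1. Introduction

A *table* is a closed connected region of $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ whose complement is a nonempty finite union of connected open sets, the *scatterers*. Its boundary consists of finitely many dispersing $C^3$ arcs with curvature $\kappa$ bounded away from zero. Arcs meet only at their endpoints, the *corners*. Exactly two arcs meet at each corner, and the interior angle there is positive. This is the setting of [BN]. The free flight $\tau$ may be unbounded.

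Let $F$ be the collision map in the usual coordinates $(r,\varphi)$, and let $\mu$ be its invariant probability measure, proportional to $\cos\varphi\,dr\,d\varphi$. Fix $k_0$. The lines $|\varphi|=\pi/2-k^{-2}$, $k\ge k_0$, divide phase space into *homogeneity strips*. Let $S$ consist of these lines, the grazing collisions and the collisions at corners.

Let $s_\pm(x,y)$ be the least $n\ge 0$ such that $x$ and $y$ lie in different components of the complement of $\bigcup_{j=0}^nF^{\mp j}S$. A function $f$ is *dynamically Hölder* if, for some $C$ and $\vartheta<1$, we have $|f(x)-f(y)|\le C\vartheta^{s_+(x,y)}$ on each unstable manifold and $|f(x)-f(y)|\le C\vartheta^{s_-(x,y)}$ on each stable manifold.

**Theorem 1.** *On any table, let $f_1,f_2,f$ be bounded and dynamically Hölder. There are $C$ and $\gamma<1$ such that*
$$|\mu(f_1\cdot f_2\circ F^n)-\mu(f_1)\mu(f_2)|\le C\gamma^n\qquad(n\ge0).$$
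*Moreover, $n^{-1/2}\sum_{j<n}(f\circ F^j-\mu(f))$ converges in distribution to a centred, possibly degenerate, normal law.*

### Previous results

For smooth scatterers, exponential mixing is due to Young [Y] in finite horizon and to Chernov [C] in infinite horizon. The central limit theorem goes back to Bunimovich, Sinai and Chernov; see [BSC2]. Chernov also treated corners in finite horizon under a complexity hypothesis, which De Simoi and Tóth [DT] removed.

With both corners and infinite horizon, the best result I know is that of Brown and Nándori [BN, Theorem 1], and I know of no other proof of it. They prove Theorem 1 when no corner lies on the edge of a corridor (type D1), or when the following both hold:

- **(A1)** Each edge of each corridor touches the boundary at exactly one point of the torus.
- **(A2)** If that point is a corner, neither arc there is tangent to the corridor.

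Their proof first extends [DT] to type D1. It then estimates three kinds of corridor separately, smooths corners to reduce part of the problem to type D1, and excludes repeated long flights by an argument in five cases.

### What is new

Theorem 1 holds without (A1) and (A2), and its proof has two short ingredients.

- One estimate (Lemma 6) controls a single iterate of any unstable curve. Corridors are not classified.
- One geometric fact (Lemma 7) gives both the complexity bound and the exclusion of repeated long flights.

No result of [BN] or [DT] is used. The outside inputs are the classical regularity theory of dispersing billiards and the abstract theorem of Chernov and Zhang [CZ], both of which [BN] also uses.

Several ideas are borrowed. Weights with an exponent $q<1$ come from [CZ] and were applied to this problem in [BN]. Discarding nearly grazing orbits and bounding the complexity of the rest linearly is the strategy of [DT]. The observation that monotonicity prevents long flights from recurring quickly is from [BN]. Lemma 7 is a form of the familiar absence of conjugate points, and is related to the "inactive quadrants" of [DT].

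## 2. Background and reduction

Fix $q\in(0,1)$. From now on, $c$, $C$ and the constants implicit in $\asymp$ depend only on the table, $k_0$ and $q$.

Unstable cones are forward images of the cone $dr\,d\varphi\ge0$; near a corner they are taken through the whole corner series. An *unstable curve* is a curve of the standard invariant class: it is tangent to these cones, has bounded curvature, and avoids $S$. Its Euclidean length is $|W|$. A *component* of $F^nW$ is the image under $F^n$ of a connected component of $W\setminus\bigcup_{j=0}^nF^{-j}S$. It is again an unstable curve.

We use three standard facts; see [CM, Chapters 4–5] and, for corners, [C, §9].

**(P1)** Unstable curves are *increasing*, meaning $0<d\varphi/dr<\infty$, and smooth branches of $F$ preserve this property. There is $\Lambda>1$ such that $|DF^nv|\ge c\Lambda^n|v|$ for all unstable vectors $v$.

**(P2)** If $v$ is an unstable vector at $x$ and $Fx=(r',\varphi')$, then
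$$|DFv|/|v|\asymp(1+\tau(x))/\cos\varphi'.$$
This is read off the matrix of $DF$, except for the lower bound on very short flights near a corner, which is the local estimate [C, Lemma 9.1].

**(P3)** There is $D\ge1$ such that, for every $n$ and every component $V$ of $F^nW$, the Jacobian of $F^n$ along $F^{-n}V$ varies by a factor of at most $D$.

For a component $V$ of $F^nW$, put
$$p_V=\frac{|F^{-n}V|}{|W|},\qquad \lambda_V=\frac{|F^{-n}V|}{|V|},\qquad g(W,V)=p_V^{1-q}\lambda_V^{q}=p_V\Big(\frac{|W|}{|V|}\Big)^{q}.$$
We call $g(W,V)$ the *weight* of $V$. Let $G_n(W)$ be the total weight of the components of $F^nW$. For any set of components, Hölder's inequality gives
$$\sum g(W,V)\le\Big(\sum p_V\Big)^{1-q}\Big(\sum\lambda_V\Big)^{q}.\tag{1}$$
If $V'$ is a component of an iterate of $V$, then (P3) gives
$$g(W,V')\le D\,g(W,V)\,g(V,V').\tag{2}$$

The estimate we prove is the following.

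**Theorem 2.** *On any table, for all $m\ge2$,*
$$\limsup_{|W|\to0}G_m(W)\le Cm^5\Lambda^{-qm}.$$

It supplies the one non-classical hypothesis of the following result.

**Theorem 3** (Chernov–Zhang [CZ]). *Let $(T,\mu)$ be a surface map with singularities satisfying the regularity hypotheses (H.1)–(H.4) of [CZ]. These require:*

1. *invariant, uniformly transversal cones with uniform expansion and contraction;*
2. *a singularity set made of countably many smooth curves aligned with the cones, with $\|DT\|=O(d^{-\beta})$ at distance $d$ from it, for some $\beta<1$;*
3. *an invariant class of unstable curves with bounded curvature, distortion bounds and absolutely continuous stable holonomy;*
4. *that $\mu$ be a mixing SRB measure.*

*Suppose also (H.5): for some $q\in(0,1]$, the total weight of the components of $TW$ has upper limit less than $1$ as $|W|\to0$. Then bounded dynamically Hölder observables have exponentially decaying correlations and satisfy the central limit theorem.*

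For the central limit theorem in this framework, see also [CM, Chapter 7] and [CYZ]. For dispersing billiards without cusps, the regularity hypotheses for high iterates of $F$ are the classical theory [S, BSC1, BSC2, CM], in the form given for corners in [C, §9]. They involve neither (A1), (A2) nor a complexity bound. Like [BN], we take them as known.

**Proof of Theorem 1 from Theorem 2.** For large $m$, Theorem 2 gives (H.5) for $T=F^m$ with singularity set $\bigcup_{j=0}^mF^{-j}S$. So Theorem 3 applies to $T$.

Separation times for $T$ equal those for $F$ divided by $m$, up to a bounded error. Hence $f\circ F^j$, $0\le j<m$, is bounded and dynamically Hölder for $T$ whenever $f$ is so for $F$. Write $n=lm+j$. The correlation bound follows from $f_2\circ F^n=(f_2\circ F^j)\circ T^l$. The $n$-th Birkhoff sum of $f$ under $F$ differs by a bounded amount from the $l$-th Birkhoff sum of $\sum_{i<m}f\circ F^i$ under $T$. This gives the central limit theorem. ∎

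### Walls

Lift the table to $\mathbb R^2$. Fix $\rho\in(0,1/10)$ such that every scatterer contains a disc of radius $2\rho$. Divide the boundary periodically into closed arcs, called *walls*, each with diameter less than $\rho$, total turning less than $\pi/2$, and no corner in its interior. Their endpoints are *vertices*. Let $\nu$ be the number of vertices modulo $\mathbb Z^2$. Different translates of a wall count as different walls.

From now on we also cut curves over every vertex. This is harmless, because
$$G_n(W)=|W|^{q-1}\int_W|V(x)|^{-q}\,dx,$$
where $V(x)$ is the component containing $F^nx$. Extra cuts in the images can only increase $G_n$. A short $W$ is itself cut into at most two pieces $W',W''$, and $G_n(W)\le G_n(W')+G_n(W'')$.

Accordingly, a *flight* is a segment that joins interior points of two walls transversally and otherwise lies in the interior of the table. By convexity, a ray leaving a wall never meets that wall again, and a directed line crosses a wall from the table side at most once.

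The rays issuing from an increasing curve over a wall diverge, so they are pairwise disjoint. Their direction $\theta$ is monotone along the curve, and
$$|d\theta|=\kappa|dr|+|d\varphi|\asymp\text{arclength}.\tag{3}$$

## 3. One step

**Lemma 4.** *On an increasing curve over a wall $\Gamma_0$, the points whose flight ends on a given wall $\Gamma$ form an interval.*

*Proof.* Two such flights, with the arcs of $\Gamma_0$ and $\Gamma$ between their endpoints, form a Jordan curve in the table. Its interior $R$ lies within distance $\rho$ of a segment, so it cannot contain a scatterer. Scatterers are connected and miss $\partial R$, so none meets $R$.

An intermediate ray enters $R$. It meets neither of the two flights and does not return to $\Gamma_0$, so it leaves through $\Gamma$. It does so transversally, since a tangent line never crosses $\Gamma$. ∎

**Lemma 5.** *There are a finite set $\Theta$ of directions and a constant $\tau_0$ such that every flight of length $\tau\ge\tau_0$ and direction $\theta$ satisfies $\operatorname{dist}(\theta,\Theta)\asymp1/\tau$.*

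*Proof.* Let $\Theta$ be the set of directions of nonzero lattice vectors of length at most $2/\rho$. Apply Minkowski's theorem to the centred rectangle with side $2/\rho$ along the flight and side $2\rho$ across it. We get a primitive $u\in\mathbb Z^2$ with $|u|\le2/\rho$, making an angle $\alpha<\pi/2$ with the flight, such that $|u|\sin\alpha\le\rho$.

Regard $u$ as horizontal, and let $h$ be the height, oriented so that the flight does not descend. Then $h(\mathbb Z^2)=|u|^{-1}\mathbb Z$, and the flight rises by $\tau\sin\alpha$. It suffices to prove $c\le\tau\sin\alpha\le2$ for large $\tau$, since then $\alpha$ is small and equals $\operatorname{dist}(\theta,\Theta)$.

*Upper bound.* Take a disc of radius $2\rho$ in a scatterer. The centres of its translates lie in horizontal rows at most $1$ apart, with spacing $|u|$ in each row. A flight rising by more than $2$ crosses a row whose height differs from that of each endpoint by at least $1/2$. It then passes within $|u|\sin\alpha\le\rho$ of a centre, which is impossible.

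*Lower bound.* Let the flight go from $P\in\Gamma$ to $P'\in\Gamma'$. The wall $\Gamma+u$ is connected, misses the flight, and contains $P+u$. For large $\tau$ it therefore lies below the first half of the flight. Likewise, $\Gamma'-u$ lies above the second half. Hence
$$0<\min_{\Gamma'}h-\max_\Gamma h\le\tau\sin\alpha.$$
There are finitely many choices of $u$, and finitely many walls modulo $\mathbb Z^2$. So the middle term belongs to a fixed locally finite subset of $\mathbb R$. Being positive, it is at least some $c>0$. ∎

For an integer $K\ge k_0$, call a collision *$K$-steep* if $|\varphi|\le\pi/2-K^{-2}$. Either all points of a component are $K$-steep or none is.

**Lemma 6.** *There is $A\ge1$ such that, for every unstable curve $W$ and every $K\ge k_0$, we have $G_1(W)\le A$, and the components of $FW$ that are not $K$-steep have total weight at most $AK^{-q}$.*

*Proof.* Let $W$ lie over $\Gamma_0$. By Lemma 4 and (P1), $FW$ has at most one component for each wall and each homogeneity strip. For $j\ge0$, let group $j$ consist of the components over walls $\Gamma$ with
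$$2^j\le1+\operatorname{dist}(\Gamma_0,\Gamma)<2^{j+1}.$$

By Lemma 5, all flights from $\Gamma_0$ end within a bounded distance of finitely many lines. So group $j$ involves at most $C2^j$ walls. By (P2), its components satisfy $\lambda_V\le C2^{-j}k^{-2}$ in the two strips of index $k$, and $\lambda_V\le C2^{-j}$ in the central strip. Thus, in each group, $\sum\lambda_V\le C$, and the part of this sum that is not $K$-steep is at most $C/K$.

Let $p_j$ be the sum of $p_V$ over group $j$. By (1), it remains to bound $\sum_jp_j^{1-q}$. The groups with $2^j<\tau_0+1$ are bounded in number, so we ignore them. In any other group, $\operatorname{dist}(\theta,\Theta)\asymp2^{-j}$. By (3),
$$p_j|W|\le C2^{-j}.$$

Let $j_0$ index the first nonempty one of these groups, and let $C_1$ be a large constant. If a group $j\ge j_0+C_1$ is nonempty, then $\theta$ varies by at least $c2^{-j_0}$ along $W$. So $|W|\ge c2^{-j_0}$, and $p_j\le C2^{j_0-j}$. For $j_0\le j<j_0+C_1$, the same bound follows from $p_j\le1$. Summing a geometric series finishes the proof. ∎

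## 4. Nearby orbits cross at most once

The *itinerary* of an orbit segment $x_0,\dots,x_n$ is its sequence of walls $\Gamma_0,\dots,\Gamma_n$.

Consider a sequence of orbit segments with a common itinerary and with all collisions $K$-steep. Pass to a subsequence so that the collision points converge to $P_j\in\Gamma_j$, the outgoing velocities converge to $v_j$, and the incoming velocity at $x_0$ converges to $v_{-1}$. Then
$$P_{j+1}=P_j+t_jv_j,\qquad t_j\ge0,$$
where $t_j=0$ can occur at a corner. The vectors $v_{j-1}$ and $v_j$ are transversal to $\Gamma_j$ at $P_j$ and are related by reflection.

The *limit path* consists of the *links* $L_j=[P_j,P_{j+1}]$, $0\le j<n$. We add a half-line $L_{-1}$ arriving at $P_0$ with direction $v_{-1}$, and a half-line $L_n$ leaving $P_n$ with direction $v_n$.

Below, "the orbit" means any sufficiently late member of the sequence. Its *$j$-th line* is its outgoing line at $x_j$, or its incoming line at $x_0$ if $j=-1$. Write this line as the graph of an affine function $y_j$ over the directed line of $L_j$. Measure $y_j$ to the left for even $j$ and to the right for odd $j$. The *side* of the orbit at $X\in L_j$ is $\operatorname{sign}y_j(X)$.

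**Lemma 7.** *The side is preserved at each reflection and is monotone along the limit path.*

*Proof.* Choose coordinates with $P_j=0$ in which $\Gamma_j$ is the graph of a strictly concave function $\psi$, with $\psi'(0)=0$ and the table above. Then
$$v_{j-1}=(\sin\varphi,-\cos\varphi),\qquad v_j=(\sin\varphi,\cos\varphi),\qquad\cos\varphi>0.$$
Up to a common sign, $y_{j-1}$ and $y_j$ are measured along $(\cos\varphi,\sin\varphi)$ and $(\cos\varphi,-\sin\varphi)$.

Suppose the orbit collides at $(s,\psi(s))$. Since the slopes tend to zero, both $y_{j-1}(P_j)$ and $y_j(P_j)$ have the form $s(\cos\varphi+o(1))$. The reflection law gives
$$\arctan y_j'=\arctan y_{j-1}'-2\arctan\psi'(s).$$
Therefore $y_{j-1}(P_j)$, $y_j(P_j)$ and $y_j'-y_{j-1}'$ all have the same sign.

It follows that the conditions $y\ge0,\ y'\ge0$ persist forwards along the path, and the conditions $y\le0,\ y'\ge0$ persist backwards. The side is nondecreasing wherever $y'\ge0$. If the side is not constant, then $y$ vanishes somewhere, and by symmetry we may assume $y'\ge0$ there. Then $y'\ge0$ everywhere, so the side is nondecreasing. ∎

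We will use an immediate consequence of transversality.

**(T)** Let a wall $\Gamma$ meet a line $\ell$ transversally at $X$. A line close to $\ell$ meets $\Gamma$ near $X$ at most once. It misses $\Gamma$ there exactly when $X$ is an endpoint of $\Gamma$ and the line passes $X$ strictly on the side away from $\Gamma$.

Flights avoid vertices, so the side is nonzero at every vertex on $L_0,\dots,L_{n-1}$. For a vertex at the end of a link, this uses (T).

**Lemma 8.** *Suppose $L_j$ is the limit of the corresponding flights, as is automatic for $0\le j<n$. Let $P$ be an endpoint of $L_j$, and suppose $P+u$ is interior to $L_j$ for some $u\in\mathbb Z^2$. Then the sides at $P$ and $P+u$ are nonzero and opposite.*

*Proof.* Let $\Gamma$ be the wall of the collision at $P$. The $j$-th line meets $\Gamma$ at an interior point near $P$. It misses $\Gamma+u$ near $P+u$, because the particle is in flight there. Apply (T) at both points. ∎

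**Proposition 9.** *Given $m$ and $K$, there is $N$ such that an orbit segment of at most $m$ flights, with all collisions $K$-steep, has at most one flight longer than $N$.*

*Proof.* Otherwise there is a sequence of such segments in which two flight lengths tend to infinity. Pass to a subsequence in which the number of flights is constant and each flight length is either bounded or tends to infinity. Choose two unbounded flights with only bounded ones between them, and call the collisions between them $x_0,\dots,x_n$, where $n\ge0$. After lattice translations and a further subsequence, these collisions have a common itinerary and a limit path.

Both half-lines $L_{-1}$ and $L_n$ are limits of flights, so they lie in the table. Their directions are rational, since otherwise they would be dense modulo $\mathbb Z^2$. By Lemma 8, the side reverses on each of them. This contradicts Lemma 7. ∎

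**Proposition 10.** *Given $n$, $K$ and $N$, there is $\delta>0$ with the following property. The $K$-steep orbit segments $x_0,\dots,x_n$ with flights of length at most $N$, starting on a given unstable curve shorter than $\delta$, have at most $2(3\nu n+1)$ itineraries.*

*Proof.* Suppose there are arbitrarily short curves with more itineraries. Only finitely many itineraries can start from a given wall. After translations and passing to a subsequence, the curves shrink to a point $(P_0,v_0)$ over one wall and all carry the same set of itineraries. For each itinerary in this set, choose a sequence of orbit segments starting on these curves, and take its limit path. We will give the itineraries distinct labels from a set of size $2(3\nu n+1)$.

*Each finite link contains at most $3\nu$ vertices.* A link of irrational direction contains at most one translate of each vertex. Suppose $L_j$ has the direction of a primitive $u\in\mathbb Z^2$. If $t_j>2|u|$, Lemma 8 gives one reversal of side between $P_j$ and $P_j+u$, and a later one between $P_{j+1}-u$ and $P_{j+1}$. This contradicts Lemma 7. So $t_j\le2|u|$, and $L_j$ contains at most three translates of each vertex.

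*The label.* List the pairs $(j,X)$, where $0\le j<n$ and $X$ is a vertex on $L_j$, in order of travel. After passing to a subsequence, the sides at these pairs form a fixed word. By Lemma 7, it consists of $a$ copies of a sign $\sigma$ followed by copies of $-\sigma$, where $0\le a\le3\nu n$. Choose such a pair $(\sigma,a)$ as the label. Two words with the same label agree at every position present in both.

*Different itineraries have different labels.* Let two itineraries first differ at $\Gamma_{j+1}\ne\widetilde\Gamma_{j+1}$. A directed line crosses a given wall from the table side at most once, so the two limit paths agree up to $(P_j,v_j)$. We may assume $t_j\le\tilde t_j$. Put $X=P_{j+1}$.

We claim that the $j$-th line of the second orbit misses $\Gamma_{j+1}$ near $X$. Otherwise, since its flight does not end on $\Gamma_{j+1}$, the intersection lies either beyond the end of that flight or before its start.

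- In the first case $\tilde t_j=t_j$, so $\widetilde\Gamma_{j+1}$ and $\Gamma_{j+1}$ are the two walls at $X$. Near $X$ the line crosses each once, both times from the table side, and meets no other wall. It would leave the table twice without re-entering.
- In the second case $t_j=0$, so $\Gamma_j$ and $\Gamma_{j+1}$ are the two walls at $X$. The lines of the two orbits meet them in opposite orders. But these walls leave $X$ in different directions, both transversal to $v_j$. So all nearby lines that meet both at interior points near $X$ do so in the same order.

This proves the claim. The $j$-th line of the first orbit does meet $\Gamma_{j+1}$ near $X$. By (T), $X$ is a vertex and the two orbits pass it on opposite sides. Their lists agree up to and including $(j,X)$, so their words differ at that position. Hence their labels differ. ∎

## 5. Proof of Theorem 2

Fix $m\ge2$ and $K\ge k_0$, and take $N$ from Proposition 9.

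A component $V_n$ of $F^nV_0$ has a *history* $V_0,V_1,\dots,V_n$, where $V_{j+1}$ is a component of $FV_j$. Call the step from $V_j$ to $V_{j+1}$ *long* if the two walls are more than $N$ apart. Call $V_n$ *tame* if all curves in its history are $K$-steep and no step is long.

**Tame components.** We claim there is $\delta>0$ such that, if $n\le m$ and $|V_0|<\delta$, then the tame components of $F^nV_0$ have total weight at most
$$B_n=C(n+1)^2\Lambda^{-qn},\tag{4}$$
where $C$ is independent of $m$, $K$ and $N$.

Their flights have length at most $N+1$. For small $\delta$, Proposition 10 therefore allows at most $2(3\nu n+1)$ itineraries. Fix one. By Lemma 4, (P1) and induction, the points of $V_0$ that follow it with $K$-steep collisions form an interval $J$, and each $F^jJ$ is an increasing curve.

By (P2), these curves are uniformly short when $\delta$ is small. Each then meets the finitely many strip boundaries of index at most $K$ in at most one point. So $J$ yields at most $n+1$ components. In all there are at most $C(n+1)^2$ tame components, each with $\lambda_V\le C\Lambda^{-n}$ by (P1). Now (1) gives (4).

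**Exceptional components.** Let $W=V_0$ be any unstable curve. Call a component $V_m$ of $F^mW$ *exceptional* if, for some $1\le j\le m$, the curve $V_j$ is not $K$-steep or has length at least $\delta$.

Fix $j$. By (2) and Lemma 6, the components $V_m$ for which $V_j$ is not $K$-steep have total weight at most $(DA)^mK^{-q}$. The components of $F^jW$ of length at least $\delta$ have total weight at most $(|W|/\delta)^q$, by the definition of weight. Each further step multiplies this bound by at most $DA$. Summing over $j$, the exceptional components have total weight at most
$$m(DA)^m\big(K^{-q}+(|W|/\delta)^q\big).$$

**The remaining components.** If $V_m$ is not exceptional, then $V_1,\dots,V_m$ are $K$-steep and shorter than $\delta$. By Proposition 9, at most one step after the first is long. So, for some $a,b\ge0$ with $a+b=m-2$, the history consists of one step, a tame stretch of $a$ steps, one more step, and a tame stretch of $b$ steps. By (2), Lemma 6 and (4), these components have total weight at most
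$$D^3A^2\sum_{a+b=m-2}B_aB_b\le Cm^5\Lambda^{-qm}.$$

Altogether,
$$G_m(W)\le Cm^5\Lambda^{-qm}+m(DA)^m\big(K^{-q}+(|W|/\delta)^q\big),$$
where $C$, $D$ and $A$ do not depend on $m$ or $K$. Let $|W|\to0$, and then let $K\to\infty$. This proves Theorem 2, and with it Theorem 1. ∎

## References

[BN] M. Brown and P. Nándori, *Statistical properties of type D dispersing billiards*, arXiv:2006.05231.

[BSC1] L. A. Bunimovich, Ya. G. Sinai and N. I. Chernov, *Markov partitions for two-dimensional hyperbolic billiards*, Russian Math. Surveys 45 (1990).

[BSC2] L. A. Bunimovich, Ya. G. Sinai and N. I. Chernov, *Statistical properties of two-dimensional hyperbolic billiards*, Russian Math. Surveys 46 (1991).

[C] N. Chernov, *Decay of correlations and dispersing billiards*, J. Stat. Phys. 94 (1999).

[CM] N. Chernov and R. Markarian, *Chaotic Billiards*, Math. Surveys and Monographs 127, AMS, 2006.

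[CYZ] J. Chen, Y. Yang and H.-K. Zhang, *Non-stationary almost sure invariance principle for hyperbolic systems with singularities*, J. Stat. Phys. 172 (2018); arXiv:1804.09708.

[CZ] N. Chernov and H.-K. Zhang, *On statistical properties of hyperbolic systems with singularities*, J. Stat. Phys. 136 (2009).

[DT] J. De Simoi and I. P. Tóth, *An expansion estimate for dispersing planar billiards with corner points*, Ann. Henri Poincaré 15 (2014); arXiv:1212.6897.

[S] Ya. G. Sinai, *Dynamical systems with elastic reflections*, Russian Math. Surveys 25 (1970).

[Y] L.-S. Young, *Statistical properties of dynamical systems with some hyperbolicity*, Ann. of Math. 147 (1998).
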